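\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Abar}{{\backslash\kern-8pt A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dv}{\operatorname{div}}

\title{\large THE LAWS FOR WHICH A GRADUATION ERROR YIELDS A DIRICHLET FORM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Let $Y_n$ be the reading of a random vector $Y$ on a graduation of mesh $1/n$. Bouleau gave sufficient conditions on the law of $Y$, among them the Rajchman property, for the error to have four bias operators and to yield a Dirichlet form. We obtain necessary and sufficient conditions, in every dimension and with no prior assumption on the law. Whenever a non zero Dirichlet form appears, the speed is $n^2$ and the square field operator is given by one explicit matrix field, the same for all laws. The four operators exist exactly when the law solves a first order equation with a square integrable coefficient. In dimension one, and for Rajchman laws, this means finite Fisher information. In higher dimension some singular laws are also solutions. The results on the Dirichlet form hold for every lattice graduation with convex cells.\\

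\noindent{\Large\textsf{Introduction.}}\\

\noindent Replace each coordinate of an $\R^d$-valued random variable $Y$ by the midpoint of the interval $[\frac jn,\frac{j+1}n)$ which contains it, and call the result $Y_n$. Bouleau ([3], theorem 4) studies this approximation when the law $\mu$ of $Y$ is Rajchman, i.e. has a characteristic function vanishing at infinity. If moreover $\partial_i\mu=\rho_i\mu$ with $\rho_i\in L^2(\mu)$, he shows that the four bias operators exist, and that the error yields a Dirichlet form with square field operator $\frac1{12}|\nabla\varphi|^2$.

We ask for which laws these conclusions hold, and whether the square field operator remains independent of the law when nothing is assumed. The answer to both questions involves the matrix field
\begin{equation}\label{gamma}
\gamma_{ij}(y)=\tfrac1{12}\bigl(1_{\Z}(y_i-y_j)-1_{\Z}(y_i+y_j)\bigr).
\end{equation}
Our main result, theorem 3, says that the only possible square field operator is $\gamma\nabla\varphi\cdot\nabla\varphi$. It also says that the four bias operators exist if and only if no coordinate of $Y$ charges $\frac12\Z$ and $\dv(\gamma\mu)=b\mu$ for some $b\in L^2(\mu;\R^d)$. Thus the condition on $\partial_i\mu$ in [3] is necessary among Rajchman laws, but there are other solutions, which charge the hyperplanes $y_i\pm y_j\in\Z$. A second sufficient condition stated in [3] turns out to need a boundary condition.

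In [3] the arbitrary functions principle comes first and the Dirichlet form is derived from it. We go the other way: closability forces the error to be equidistributed along a subspace, and the geometry of the cell leaves finitely many choices for this subspace.

Part I contains the definitions and the link between closability and Fourier decay. Part II treats general lattice graduations. Part III returns to the graduation of [3] and to the four operators. It ends with examples and a comment on earlier work.\\

\noindent{\Large\textsf{I. Analytical tools.}}\\

\noindent{\large\textsf{I.1. }}{\bf Bias operators and the form of an approximation.}

Throughout, $\mu$ is the law of $Y$, $\E_Y$ is integration with respect to $\mu$, and ``a.e.'' refers to $\mu$. We write $e(t)=\exp(2\pi\sqrt{-1}\,t)$, and $(\varepsilon_i)$ for the canonical basis of $\R^d$. A bounded sequence $f_n$ converges {\it weakly on} $A$ to $f$ if $\int_Af_ng\,d\mu\to\int_Afg\,d\mu$ for all $g\in L^1(\mu)$.

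Given approximations $Y_n$ and a speed $\alpha_n>0$, put, for $\varphi,\chi$ in the algebra $\mathcal C^2_b$,
\begin{align*}
I_n(\varphi,\chi)&=\alpha_n\E[(\varphi(Y_n)-\varphi(Y))\chi(Y)],\\
J_n(\varphi,\chi)&=\alpha_n\E[(\varphi(Y_n)-\varphi(Y))(\chi(Y_n)-\chi(Y))].
\end{align*}
Each of the four hypotheses of [2], [3] asks that, for every $\varphi\in\mathcal C_b^2$, there be an element of $L^2(\mu)$ such that the corresponding limit holds for all $\chi\in\mathcal C^2_b$:
$$
\begin{array}{llll}
\mbox{(H1)}& I_n\to\E_Y[\overline A[\varphi]\chi],\qquad&
\mbox{(H2)}& -I_n-J_n\to\E_Y[\underline A[\varphi]\chi],\\[1mm]
\mbox{(H3)}& J_n\to-2\E_Y[\widetilde A[\varphi]\chi],\qquad&
\mbox{(H4)}& 2I_n+J_n\to2\E_Y[\Abar[\varphi]\chi].
\end{array}
$$
Any two of them imply the others. We also use a weaker notion.\\

\noindent{\bf Definition 1.} {\it The approximation yields a Dirichlet form with speed $\alpha_n$ if the limit $\cE=\lim\frac12J_n$ exists on $\mathcal C_c^\infty\times\mathcal C_c^\infty$ and is closable in $L^2(\mu)$.}\\

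This holds under (H3), since $\cE$ is then the form of a symmetric operator.

If $\sigma$ is a bounded Borel field of symmetric positive semidefinite matrices, with rows $\sigma_i$, we put $\cE_\sigma[\varphi,\chi]=\frac12\E_Y[\sigma\nabla\varphi\cdot\nabla\chi]$ on $\mathcal C_c^\infty$. When this form is closable, its closure is a local Dirichlet form with square field operator $\Gamma[\varphi]=\sigma\nabla\varphi\cdot\nabla\varphi$. The form determines $\sigma$ a.e., because $2\cE_\sigma[g\varphi,\varphi]-\cE_\sigma[g,\varphi^2]=\E_Y[g\,\sigma\nabla\varphi\cdot\nabla\varphi]$.

To reach the unbounded function $y_i$ from within $\mathcal C_b^2$ we shall use the pairs $(\varphi_1,\chi_1)=(\sin y_i,\chi\cos y_i)$ and $(\varphi_2,\chi_2)=(\cos y_i,-\chi\sin y_i)$. They satisfy
\begin{equation}\label{pairs}
\sum_s\chi_s\nabla\varphi_s=\chi\varepsilon_i,\qquad\sum_s\chi_sD^2\varphi_s=0,\qquad\sum_s\nabla\varphi_s\otimes\nabla\chi_s=\varepsilon_i\otimes\nabla\chi .
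\end{equation}

\noindent{\large\textsf{I.2. }}{\bf Closability and Fourier decay.}\\

\noindent{\bf Lemma 1.} {\it Let $v\in L^1(\mu;\R^d)$ be such that $\dv(v\mu)$ is a finite measure. Let $\xi\in\R^d$ and $t_n\to\infty$. Then $e(t_n\xi\cdot y)\to0$ weakly on $\{\xi\cdot v\neq0\}$. In particular $\xi\cdot v=0$ a.e. on each hyperplane $\{\xi\cdot y=c\}$.}\\

\noindent{\bf Proof.} For $g\in\mathcal C_c^\infty$ the integrals $\int v\cdot\nabla(g\,e(t_n\xi\cdot y))\,d\mu$ are bounded. Hence $\int g\,e(t_n\xi\cdot y)\,\xi\cdot v\,d\mu=O(1/t_n)$. By density this last integral tends to $0$ for all $g\in L^1(|\xi\cdot v|\mu)$, which is the first claim. On a hyperplane $\{\xi\cdot y=c\}$ the function $e(t_n\xi\cdot y)$ is a constant of modulus one, which gives the second.\hfill$\Box$\\

\noindent{\bf Lemma 2.} {\it a) Suppose $\cE_\sigma$ closable. There are countably many fields $v_m\in L^2(\mu;\R^d)$ such that each $\dv(v_m\mu)$ is a finite measure and the vectors $v_m(y)$ span the range of $\sigma(y)$ a.e. Consequently $e(t_n\xi\cdot y)\to0$ weakly on $\{\sigma\xi\ne0\}$ when $t_n\to\infty$, and $\sigma\xi=0$ a.e. on each hyperplane $\{\xi\cdot y=c\}$.

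b) Suppose that for each $i$ there are $b_i\in L^2(\mu)$ and an open set $U_i$ with $\mu(U_i)=1$ such that $\E_Y[\sigma_i\cdot\nabla g+b_ig]=0$ for all $g\in\mathcal C_c^\infty(U_i)$. Then $\cE_\sigma$ is closable.}\\

\noindent{\bf Proof.} a) The operator $\varphi\mapsto\sigma^{1/2}\nabla\varphi$ is densely defined and closable. So the domain of its adjoint contains a sequence $(w_m)$ dense in $L^2(\mu;\R^d)$. Each constant vector is an a.e. limit of a subsequence, hence the $w_m(y)$ span $\R^d$ a.e. Take $v_m=\sigma^{1/2}w_m$ and apply lemma 1.

b) Let $\varphi_m\to0$ and $\sigma^{1/2}\nabla\varphi_m\to w$ in $L^2$. For $g\in\mathcal C_c^\infty(U_i)$,
$$\E_Y[g\,\sigma_i\cdot\nabla\varphi_m]=-\E_Y[\varphi_m(\sigma_i\cdot\nabla g+b_ig)]\to0 .$$
Thus $\sigma^{1/2}w=0$ a.e. Since $w$ lies a.e. in the range of $\sigma^{1/2}$, we get $w=0$.\hfill$\Box$\\

\noindent{\large\textsf{I.3. }}{\bf Two quoted results.}

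The first is used only in theorem 2 d). The second is used only to show that the conditions found for (H2) and (H4) are necessary.

{\it De Philippis and Rindler} ([6], corollary 1.12). Let $T_1,\dots,T_m$ be finite $\R^m$-valued measures on $\R^m$ whose divergences are finite measures. Let $\rho$ be a positive measure with $\rho\ll|T_j|$ for all $j$. If the vectors $dT_j/d|T_j|$ span $\R^m$ $\rho$-a.e., then $\rho$ is absolutely continuous.

{\it Davenport} [5]. Let $\theta(t)=\frac12-\{t\}$, where $\{t\}$ is the fractional part, and let $\mathsf m$ be the M\"obius function. Then, uniformly in irrational $t$,
\begin{equation}\label{dav}
\sum_{l\ge1}\frac{\mathsf m(l)}{l}\,\theta(lt)=\frac1\pi\sin2\pi t .
\end{equation}

\noindent{\Large\textsf{II. Lattice graduations.}}\\

\noindent{\bf II.1. Tiling subspaces.}

Let $\Lambda$ be a lattice of $\R^d$, $\Lambda^*$ its dual and $p_\Lambda:\R^d\to\R^d/\Lambda$ the projection. Let $K$ be a compact convex set with $0$ in its interior, whose translates by $\Lambda$ cover $\R^d$ and have disjoint interiors. An interior point of $K$ is then the only point of $K$ in its class modulo $\Lambda$.\\

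\noindent{\bf Definition 2.} {\it A linear subspace $V$ is tiling if $V\subset(V\cap K)+\Lambda$. We denote by $\cV$ the set of tiling subspaces, by $\nu_V$ the uniform probability on $V\cap K$, and we put $\sigma_V=\int z\otimes z\,\nu_V(dz)$, a matrix with range $V$.}\\

\noindent{\bf Lemma 3.} {\it a) $\cV$ is finite, and each $V\in\cV$ is spanned by $V\cap\Lambda$.

b) If $V\in\cV$, then $\nu_V$ is the only probability $\nu$ on $K$ such that $\int e(k\cdot z)\nu(dz)=1_{V^\perp}(k)$ for all $k\in\Lambda^*$.

c) If $\Lambda=\Z^d$ and $K=[-\frac12,\frac12]^d$, then $V\in\cV$ if and only if $V$ has a basis of vectors $w_l\in\{-1,0,1\}^d$ with disjoint supports. In that case $\sigma_V=\frac1{12}\sum_lw_l\otimes w_l$.}\\

\noindent{\bf Proof.} a) The compact tiles $\lambda+(V\cap K)$, $\lambda\in V\cap\Lambda$, form a locally finite cover of $V$. So $V\cap\Lambda$ spans $V$. Since $V$ is connected, any two tiles are joined by a chain of intersecting tiles. Hence $V$ is spanned by a subset of the finite set $\Lambda\cap(K-K)$.

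b) The condition says that the image of $\nu$ by $p_\Lambda$ is the Haar measure of the subtorus $p_\Lambda(V)$. Since $V$ meets the interior of $K$, the set $V\cap\partial K$ is Lebesgue negligible in $V$. So this Haar measure is the image of $\nu_V$, and it is carried by the classes of interior points of $K$. Such classes have a unique representative in $K$.

c) For such a basis, $V\cap K=\{\sum t_lw_l:|t_l|\le\frac12\}$. This shows that $V$ is tiling and gives $\sigma_V$. Conversely let $V\ne\{0\}$ be tiling. Choose $x\in V\setminus\{0\}$ such that $x_i=\pm x_j$ only when the same relation holds on all of $V$. Let $B$ be the set of indices where $|x_i|$ is maximal. Rescale $x$ so that $\frac12<|x_i|<\frac32$ on $B$ and $|x_i|<\frac12$ off $B$. The only $w\in\Z^d$ with $x-w\in K$ is $w=\sum_{i\in B}\mathrm{sign}(x_i)\varepsilon_i$, so $w\in V$. By the choice of $x$, every vector of $V$ agrees on $B$ with a multiple of $w$. Thus $V=\R w\oplus V'$, where $V'$ consists of the vectors of $V$ vanishing on $B$. If $v\in V'$ is written $z+\lambda$ with $z\in V\cap K$ and $\lambda\in\Z^d$, then $\lambda$ and $z$ vanish on $B$. So $V'$ is tiling, and we conclude by induction.\hfill$\Box$\\

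We call {\it flats} the sets $\lambda+V$ with $\lambda\in\Lambda$, $V\in\cV$. By a) they form a locally finite family, each $V^\perp$ is spanned by $V^\perp\cap\Lambda^*$, and
\begin{equation}\label{dual}
V+\Lambda=\{x:\ k\cdot x\in\Z\ \mbox{ for all }k\in V^\perp\cap\Lambda^*\}.
\end{equation}

\noindent{\bf II.2. Arbitrary meshes and origins.}

Let $h_n>0$ tend to $0$ and let $a_n\in\R^d$. We consider $Y_n=Y+h_nz_n(Y)$, where $z_n:\R^d\to K$ is Borel and $y+h_nz_n(y)\in h_n(a_n+\Lambda)$ for all $y$. Then
\begin{equation}\label{char}
e(k\cdot z_n(y))=e(k\cdot a_n)\,e(-k\cdot y/h_n),\qquad k\in\Lambda^*.
\end{equation}
The laws of $(Y,z_n(Y))$ are tight. By disintegration, every subsequence has a further subsequence along which $f(z_n)\to\int f\,d\nu_y$ weakly for all $f\in\mathcal C(K)$, for some kernel $(\nu_y)$ of probabilities on $K$. We call $(\nu_y)$ a {\it limit kernel} (it is a Young measure). Along that subsequence, with $\alpha_n=h_n^{-2}$, Taylor's formula gives
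\begin{equation}\label{Jlim}
J_n(\varphi,\chi)\to\E_Y[\sigma\nabla\varphi\cdot\nabla\chi],\qquad\sigma(y)=\int z\otimes z\,\nu_y(dz),\qquad\varphi,\chi\in\mathcal C_b^2 .
\end{equation}
If there is only one limit kernel, the whole sequence converges. Conditioning on $Y$, we then get that for any random variable $X$, the triple $(X,Y,z_n(Y))$ converges in law to $(X,Y,Z)$, where $Z$ has law $\nu_Y$ given $(X,Y)$. This is the form which the arbitrary functions principle takes here.\\

\noindent{\bf Theorem 1.} {\it Let $\mu$ be arbitrary. Suppose that the approximation yields a Dirichlet form $\cE$ with speed $h_n^{-2}$. Then there is a Borel map $V$ from $\R^d$ to the finite set $\cV$ such that $\cE=\cE_{\sigma_V}$, and $(\nu_{V(y)})$ is the only limit kernel.}\\

\noindent{\bf Proof.} Let $(\nu_y)$ be a limit kernel. By (\ref{Jlim}), $\cE=\cE_\sigma$. Hence $\sigma$, and its range $V(y)$, do not depend on the kernel. For $\xi\perp V(y)$ we have $\int(\xi\cdot z)^2\nu_y(dz)=0$, so $\nu_y$ is carried by $V(y)\cap K$.

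By (\ref{char}) and lemma 2 a), $e(k\cdot z_n)\to0$ weakly on $\{k\notin V(y)^\perp\}$. Therefore, a.e.,
$$\int e(k\cdot z)\,\nu_y(dz)=1_{V(y)^\perp}(k)\qquad\mbox{for all }k\in\Lambda^*.$$
So the image of $\nu_y$ by $p_\Lambda$ is the Haar measure of the closure of $p_\Lambda(V(y))$. This image is carried by the compact set $p_\Lambda(V(y)\cap K)$, which must then contain $p_\Lambda(V(y))$. This means that $V(y)$ is tiling. Lemma 3 b) now gives $\nu_y=\nu_{V(y)}$.\hfill$\Box$\\

\noindent{\bf II.3. The mesh $1/n$.}

From now on $h_n=1/n$ and $a_n=a$. Put
\begin{gather*}
W(y)=\{k\in\Lambda^*:k\cdot y\in\Q\}^\perp,\\
\cG=\{y:\ W(y)\in\cV,\ \ y\in W(y)+\Lambda,\ \ a\in W(y)+\Lambda\}.
\end{gather*}
Neither $\cG$ nor the field $\sigma_W:y\mapsto\sigma_{W(y)}$, defined on $\cG$, depends on $\mu$. By (\ref{dual}),
\begin{equation}\label{incl}
V\in\cV\ \mbox{ and }\ y\in V+\Lambda\quad\Longrightarrow\quad W(y)\subset V .
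\end{equation}

\noindent{\bf Theorem 2.} {\it Let $\mu$ be arbitrary.

a) The approximation yields a Dirichlet form with speed $n^2$ if and only if $\mu(\cG)=1$ and $\cE_{\sigma_W}$ is closable. The form is then $\cE_{\sigma_W}$, and the only limit kernel is $(\nu_{W(y)})$.

b) If it yields a non zero Dirichlet form with some speed $\alpha_n$, then $\alpha_n/n^2$ has a finite positive limit.

c) With $\alpha_n=n^2$, {\rm(H3)} holds if and only if $\mu(\cG)=1$ and $\dv(\sigma_W\mu)=b\mu$ for some $b\in L^2(\mu;\R^d)$. Then $\widetilde A[\varphi]=\frac12(\sigma_W:D^2\varphi+b\cdot\nabla\varphi)$.

d) Under the conditions of a), for each flat $L=\lambda+V$, the restriction of $\mu$ to $S_L=\{y\in L:W(y)=V\}$ is absolutely continuous with respect to the Lebesgue measure of $L$. These restrictions add up to $\mu$.}\\

\noindent{\bf Proof.} a) Suppose that a Dirichlet form is obtained, and let $V$ be given by theorem 1. Fix $k\in\Lambda^*$. On the set $\{k\perp V(y)\}$ the functions $e(k\cdot z_n)=e(k\cdot a-nk\cdot y)$ tend weakly to $1$. Having modulus one, they tend to $1$ in measure. The quotient of two consecutive terms shows that $k\cdot y\in\Z$ a.e. on this set. It follows that $k\cdot a\in\Z$, unless the set is negligible. By (\ref{dual}) and (\ref{incl}), a.e., $y$ and $a$ belong to $V(y)+\Lambda$ and $W(y)\subset V(y)$. Lemma 2 a), applied to the countably many hyperplanes $\{k\cdot y=c\}$ with $c\in\Q$, gives $V(y)\subset W(y)$ a.e. So $V=W$ a.e. and $\mu(\cG)=1$.

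Conversely, suppose $\mu(\cG)=1$ and $\cE_{\sigma_W}$ closable. If $y\in\cG$ and $k\perp W(y)$, then $e(k\cdot z_n(y))=1$ for all $n$. On $\{k\notin W(y)^\perp\}$ we have $e(k\cdot z_n)\to0$ weakly, by lemma 2 a). By lemma 3 b) the only limit kernel is $(\nu_{W(y)})$, and (\ref{Jlim}) concludes.

b) Put $c_n=\alpha_n/n^2$. Taking test functions equal to $y_i$ near a compact set $C$, we see that
\begin{equation}\label{bd}
\sup_nc_n\int_C|z_n|^2d\mu<\infty .
\end{equation}
If $c_n\to\infty$, then $z_n\to0$ in measure. The quotient argument of a), applied to every $k$, gives $a\in\Lambda$ and $y\in\Lambda$ a.e. Then $z_n=0$ a.e. and $\cE=0$, which is excluded.

So $(c_n)$ has a finite cluster value $c$. It is positive, because $J_n(\varphi,\varphi)=O(c_n)$ and $\cE\ne0$. Theorem 1, applied to a subsequence, gives $\cE=c\,\cE_{\sigma_V}$, where $V\neq\{0\}$ with positive probability. If $c'$ is another finite cluster value, then $c\,\sigma_V=c'\sigma_{V'}$ a.e. Comparing ranges gives $V=V'$, hence $c=c'$.

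Finally, choose $k\in\Lambda^*$ and a compact set $C$ of positive measure on which $\sigma_Vk\ne0$. By lemma 2 a), $e(k\cdot z_n)\to0$ weakly on $C$ along the whole sequence. So no subsequence of $z_n$ tends to $0$ in measure on $C$, and (\ref{bd}) shows that $(c_n)$ is bounded.

c) Under (H3), part a) applies and $\E_Y[\sigma_W\nabla\varphi\cdot\nabla\chi]=-2\E_Y[\widetilde A[\varphi]\chi]$ on $\mathcal C_b^2$. Summing over the two pairs of (\ref{pairs}) gives
\begin{equation}\label{ibp}
\E_Y[(\sigma_W)_i\cdot\nabla\chi+b_i\chi]=0,
\end{equation}
with $b_i=2\cos y_i\,\widetilde A[\sin y_i]-2\sin y_i\,\widetilde A[\cos y_i]\in L^2(\mu)$. This is the stated equation. Conversely, the equation gives closability by lemma 2 b), so (\ref{Jlim}) holds along the whole sequence with $\sigma=\sigma_W$. By truncation and mollification, (\ref{ibp}) extends to $\mathcal C_b^1$. Applying it to $\chi\partial_i\varphi$ and summing over $i$ gives (H3).

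d) The sets $S_L$ are disjoint and cover $\cG$. We argue by downward induction on $m=\dim L$; there is nothing to prove when $m=0$. By (\ref{incl}), any flat through a point of $S_L$ contains $L$. So such a point has an open neighbourhood $U$ which meets only flats containing $L$.

Let $P$ be the orthogonal projection onto $V$, and let $\mu^s$ be the singular part of $1_{S_L}\mu$ with respect to the Lebesgue measure of $L$. Take $\eta\in\mathcal C_c^\infty(U)$ and $m$ of the fields of lemma 2 a), say $v_1,\dots,v_m$. Let $T_j$ be the image by $P$ of the $V$-valued measure $\eta\,(Pv_j)\mu$. Testing $\dv(v_j\mu)$ against functions $\eta\cdot(\psi\circ P)$ shows that $\dv T_j$ is a finite measure on $V$.

By induction, the sets $S_{L'}$ with $L'\supsetneq L$ contribute absolutely continuous measures to $T_j$. So the singular part of $T_j$ is the image of $\eta v_j\mu^s$ by the isometry $P|_L$. By the theorem of De Philippis and Rindler, $\mu^s$ vanishes on the set where $\eta\ne0$ and $v_1,\dots,v_m$ span $V$. Countably many such sets cover almost all of $S_L$, so $\mu^s=0$.\hfill$\Box$\\

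\noindent{\bf Remarks.} 1) Every $V\in\cV$ occurs in theorem 1. Indeed c) applies, with $W=V$ a.e., when $a=0$ and $\mu$ is the standard Gaussian law of $V$.

2) Part b) fails for general meshes. Take $\Lambda=\Z$, $K=[-\frac12,\frac12]$, $a_n=0$ and $h_n=2^{-n}$. Let $\mu=\sum_{m\geq1}p_mU_m$, where $p_m$ is proportional to $2^{-m^2}$ and $U_m$ is uniform on the odd multiples of $2^{-m}$ in $(0,1)$. With $\alpha_n=4^{n+1}/p_{n+1}$, only $U_{n+1}$ contributes to the limit, and $\cE[\varphi,\varphi]=\frac12\int_0^1\varphi'^2dy$. This form is closable, since convergence in $L^2(\mu)$ implies convergence at each dyadic point of $(0,1)$.\\

\noindent{\Large\textsf{III. The equidistant graduation and the four bias operators.}}\\

We now take the approximation of [3],
$$Y_n=Y+\tfrac1n\theta(nY),$$
where $\theta$ acts on each coordinate. Thus $\Lambda=\Z^d$, $K=[-\frac12,\frac12]^d$ and $a=(\frac12,\dots,\frac12)$. Let $\gamma$ be the field (\ref{gamma}) and $N=\{y:2y_i\in\Z\mbox{ for some }i\}$. Given $b\in L^2(\mu;\R^d)$, put $\delta_ig=\gamma_i\cdot\nabla g+b_ig$. We introduce two conditions on $\mu$.
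\begin{itemize}
\item[(F)] $\mu(N)=0$, and there is $b\in L^2(\mu;\R^d)$ such that $\E_Y[\delta_ig]=0$ for all $i$ and all $g\in\mathcal C_c^\infty(\R^d)$. In other words $\dv(\gamma\mu)=b\mu$.
\item[(F$^\circ$)] The same, but only for $g\in\mathcal C_c^\infty(\{y_i\notin\Z\})$.
\end{itemize}

\noindent{\bf Theorem 3.} {\it Let $\mu$ be any probability measure on $\R^d$.

a) The approximation yields a non zero Dirichlet form, for some speed, if and only if $\mu(N)=0$ and $\cE_\gamma$ is closable. The speed is then equivalent to a multiple of $n^2$, and for $\alpha_n=n^2$ the form is $\cE_\gamma$, so that
$$\Gamma[\varphi]=\gamma\nabla\varphi\cdot\nabla\varphi .$$
Moreover $\mu$ is a countable sum of measures, each absolutely continuous on $\R^d$ or on an intersection of hyperplanes $\{y_i\pm y_j=m\}$, $i\ne j$, $m\in\Z$.

b) With $\alpha_n=n^2$,
$$\mbox{\rm(H1) to (H4)}\iff\mbox{\rm(H3)}\iff\mbox{\rm(H4)}\iff\mbox{\rm(F)},$$
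and in that case
$$\begin{array}{ll}
\overline A[\varphi]=\frac12\gamma:D^2\varphi,&\underline A[\varphi]=\frac12\gamma:D^2\varphi+b\cdot\nabla\varphi,\\[1mm]
\widetilde A[\varphi]=\frac12\gamma:D^2\varphi+\frac12b\cdot\nabla\varphi,\qquad&\Abar[\varphi]=-\frac12b\cdot\nabla\varphi .
\end{array}$$

c) With $\alpha_n=n^2$, {\rm(H2)} is equivalent to {\rm(F$^\circ$)}, and $\underline A$ is given by the same formula.}\\

\noindent{\bf Proof.} 1) {\it Part a), and the equivalence of} (H3) {\it and} (F). For $y\notin N$, group the indices into classes by the relation $y_i\equiv\pm y_j$ mod $1$. The sign is unambiguous because $y\notin N$. We can then write $y\equiv\sum_lt_lw_l$ mod $\Z^d$, where $w_l$ has entries $\pm1$ on the $l$-th class and $0$ elsewhere. Let $V_*(y)$ be the span of the $w_l$. By lemma 3 c), $V_*(y)\in\cV$ and $\gamma(y)=\sigma_{V_*(y)}$. Both $y$ and $a$ lie in $V_*(y)+\Z^d$, and $W(y)\subset V_*(y)$ by (\ref{incl}).

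Let $y\in\cG$, and let $(w'_l)$ be a basis of $W(y)$ as in lemma 3 c). Since $a\in W(y)+\Z^d$, the supports of the $w_l'$ cover $\{1,\dots,d\}$. Write $y\equiv\sum t'_lw'_l$. By the definition of $W(y)$, the numbers $1,t'_1,t'_2,\dots$ are independent over $\Q$. Hence the coordinates of $y$ are irrational, $y\notin N$ and $W(y)=V_*(y)$. So $\sigma_W=\gamma$ on $\cG$.

Conversely, suppose $\mu(N)=0$ and $\cE_\gamma$ closable. Lemma 2 a), applied to the rational hyperplanes, gives $V_*\subset W$ a.e., hence $\mu(\cG)=1$. The form is not zero since $\gamma_{ii}=\frac1{12}$ a.e. Theorem 2 now gives a). Together with lemma 2 b), it also gives the equivalence of (H3) and (F).

2) {\it Sufficiency in b) and c).} From now on $\alpha_n=n^2$. Put $T_n^i(g)=n\E[\theta(nY_i)g(Y)]$. For any law, Taylor's formula and dominated convergence give
\begin{equation}\label{taylor}
\begin{aligned}
I_n(\varphi,\chi)&=\sum_iT_n^i(\chi\partial_i\varphi)+\tfrac12\E_Y[\chi\,(z_n\otimes z_n):D^2\varphi]+o(1),\\
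J_n(\varphi,\chi)&=\E_Y[(z_n\cdot\nabla\varphi)(z_n\cdot\nabla\chi)]+o(1).
\end{aligned}
\end{equation}
Assume (F$^\circ$). By lemma 2 b), $\cE_\gamma$ is closable. By step 1 and theorem 2 a), the $Y_i$ are a.s. irrational and $z_n\otimes z_n\to\gamma$ weakly.

The identity $\E_Y[\delta_ig]=0$ extends to those $g\in\mathcal C_b^1$ which vanish near $\{y_i\in\Z\}$. The function $u(t)=\theta(nt)^2-\frac14$ is Lipschitz, vanishes exactly on $\frac1n\Z$, and satisfies $u'(t)=-2n\theta(nt)$ elsewhere. Choose $\mathcal C^1$ functions $F_\epsilon$ vanishing near $0$, with $0\le F_\epsilon'\le1$ and $F_\epsilon'(s)=1$ for $|s|\ge\epsilon$. For arbitrary $g\in\mathcal C_b^1$, apply the identity to $F_\epsilon(u(y_i))g(y)$ and let $\epsilon\to0$. Since $\gamma_{ii}=\frac1{12}$ a.e., we obtain
\begin{equation}\label{T}
T_n^i(g)=6\,\E_Y\bigl[(\theta(ny_i)^2-\tfrac14)\,\delta_ig\bigr]\ \longrightarrow\ -\E_Y[\delta_ig].
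\end{equation}
Put
$$R=\sum_i\E_Y[\delta_i(\chi\partial_i\varphi)]=\E_Y[\gamma\nabla\varphi\cdot\nabla\chi+\chi(\gamma:D^2\varphi+b\cdot\nabla\varphi)].$$
Then (\ref{taylor}) and (\ref{T}) give
$$I_n\to-R+\tfrac12\E_Y[\chi\,\gamma:D^2\varphi],\qquad J_n\to R-\E_Y[\chi(\gamma:D^2\varphi+b\cdot\nabla\varphi)].$$
In $I_n+J_n$ the term $R$ cancels, and this is (H2). Under (F) we have $R=0$, and the four hypotheses hold with the stated operators.

3) {\it Necessity in b) and c).} Assume (H2) and put $\kappa=1$, or assume (H4) and put $\kappa=2$. Sum the limits of $\kappa I_n+J_n$ over the pairs of (\ref{pairs}). By (\ref{taylor}), there are $b_i\in L^2(\mu)$ such that, for all $\chi\in\mathcal C_c^\infty$,
\begin{equation}\label{key}
\kappa\,T_n^i(\chi)+\E[\theta(nY_i)\,\theta(nY)\cdot\nabla\chi(Y)]\ \longrightarrow\ -\E_Y[b_i\chi].
\end{equation}
In particular $T_n^i(\chi)$ is bounded in $n$, so $\E[\theta(nY_i)\chi(Y)]\to0$. The Ces\`aro limit of $\theta(nt)$ is $0$ for irrational $t$, and $\frac1{2q}$ when $t$ has denominator $q$. Taking $\chi\ge0$, we see that the $Y_i$ are a.s. irrational. Hence $\mu(N)=0$.

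For $y$ with irrational coordinates, let $\bar\gamma_{ij}(y)$ be the Ces\`aro limit of $\theta(ny_i)\theta(ny_j)$. By Weyl's theorem it exists, $\bar\gamma_{ii}=\frac1{12}$, and $\bar\gamma_{ij}(y)=0$ if $1,y_i,y_j$ are independent over $\Q$. Otherwise
\begin{equation}\label{rel}
ry_i+sy_j=p/q,
\end{equation}
with $r,s$ coprime and non zero, and $p/q$ in lowest terms. The sequence $(ny_i,ny_j)$ is then equidistributed in the subgroup of the torus whose annihilator is $\Z(qr,qs)$. Both marginals of its Haar measure are uniform. So we may use the $L^2$ expansion $\theta(t)=\sum_{m\ne0}e(mt)/(2\pi\sqrt{-1}\,m)$, which gives $\bar\gamma_{ij}(y)=-1/(12q^2rs)$. Define
$$\tilde\gamma(y)=\zeta(2)\sum_{l\ge1}\frac{\mathsf m(l)}{l^2}\,\bar\gamma(ly).$$
Replacing $y$ by $ly$ replaces $q$ by $q/\gcd(l,q)$. The Euler product shows that $\sum_l\mathsf m(l)\gcd(l,q)^2/l^2$ equals $1/\zeta(2)$ if $q=1$, and $0$ if $q>1$. Thus $\tilde\gamma_{ii}=\frac1{12}$, and for $i\ne j$
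$$\tilde\gamma_{ij}(y)=-\frac1{12rs}\ \mbox{ if (\ref{rel}) holds with }q=1,\qquad\tilde\gamma_{ij}(y)=0\ \mbox{ otherwise}.$$

Now let $\chi\in\mathcal C_c^\infty(\{y_i\notin\Z\})$. By (\ref{dav}),
\begin{equation}\label{mob}
\frac n\pi\,\E[\sin(2\pi nY_i)\chi(Y)]=\sum_{l\ge1}\frac{\mathsf m(l)}{l^2}\,T^i_{ln}(\chi).
\end{equation}
Multiply by $(1-\tau)\tau^n$, sum over $n\geq1$ and let $\tau\uparrow1$. The left side tends to $0$, because
$$\sum_{n\ge1}n\tau^n\sin nx=\frac{\tau(1-\tau^2)\sin x}{(1-2\tau\cos x+\tau^2)^2}$$
is bounded uniformly in $\tau$ when $x$ stays away from $2\pi\Z$. For fixed $l$, (\ref{key}) shows that $\kappa T^i_{ln}(\chi)$ converges in the sense of Ces\`aro, hence of Abel, to $-\E[b_i(Y)\chi(Y)+\bar\gamma_i(lY)\cdot\nabla\chi(Y)]$. Since $T_n^i(\chi)$ is bounded, we may pass to the limit in the series over $l$. We obtain
\begin{equation}\label{tilde}
\E_Y[\tilde\gamma_i\cdot\nabla\chi+b_i\chi]=0,\qquad\chi\in\mathcal C_c^\infty(\{y_i\notin\Z\}).
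\end{equation}

By (\ref{tilde}), lemma 1 applies to $v=\eta\tilde\gamma_i$ for every $\eta\in\mathcal C_c^\infty(\{y_i\notin\Z\})$. Hence $r\tilde\gamma_{ii}+s\tilde\gamma_{ij}=0$ a.e. on the hyperplane (\ref{rel}). If this hyperplane is charged, it follows that $q=1$ and $r^2=1$. Exchanging $i$ and $j$ gives $s^2=1$. So $\tilde\gamma=\gamma$ a.e., and (\ref{tilde}) is (F$^\circ$). This proves c).

Finally, when $\kappa=2$, step 2 allows us to pass to the limit in (\ref{key}) for every $\chi\in\mathcal C_c^\infty(\R^d)$. We get $-2\E_Y[\delta_i\chi]+\E_Y[\gamma_i\cdot\nabla\chi]=-\E_Y[b_i\chi]$, that is $\E_Y[\delta_i\chi]=0$. So (H4) implies (F).\hfill$\Box$\\

\noindent{\bf Corollary.} {\it Suppose that $\mu$ charges none of the hyperplanes $\{y_i\pm y_j=m\}$, $i\ne j$, $m\in\Z$. This holds for every law when $d=1$, and for every Rajchman law. Then:

i) a non zero Dirichlet form is obtained only if $\mu$ is absolutely continuous;

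ii) with $\alpha_n=n^2$, {\rm(H1)} to {\rm(H4)} hold if and only if $\mu=f\,dy$ with $\sqrt f\in H^1(\R^d)$, i.e. if and only if $\mu$ has finite Fisher information;

iii) with $\alpha_n=n^2$, {\rm(H2)} holds if and only if $\mu=f\,dy$ with $\sqrt f\in H^1((\R\setminus\Z)^d)$.}\\

\noindent{\bf Proof.} The one dimensional projections of a Rajchman law have no atom, so such a law charges no hyperplane. Point i) follows from theorem 3 a).

Off $N$ we have $\gamma=\frac1{12}\mathrm{Id}$ a.e. So (F) means $\mu(N)=0$ and $\nabla\mu=12\,b\mu$. A measure whose gradient is a finite measure has a density $f$. The condition therefore reads $f\in W^{1,1}$ and $\int_{\{f>0\}}|\nabla f|^2/f<\infty$, which is ii).

For iii), argue in the same way in each open unit cube. The equation for $\partial_i$ extends across the hyperplanes $y_j\in\Z$, $j\ne i$, by using cut-off functions which do not depend on $y_i$.\hfill$\Box$\\

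\noindent{\bf Examples.} 1) {\it A law which is not Rajchman and has four bias operators.} Let $d=2$ and $G(y)=\exp(-|y|^2/2)$. Let $\mu$ be the sum of the measure $(c_+1_{\{y_1>y_2\}}+c_-1_{\{y_1<y_2\}})G(y)\,dy$ and of the measure $c_0G(t,t)\,dt$ on the diagonal, with $c_\pm\ge0$, $c_0>0$ and total mass one. Integration by parts shows that (F) holds, with $12\,b(y)=-y$ off the diagonal and
$$12\,b(t,t)=-2t\,(1,1)+\frac{c_+-c_-}{c_0}\,(1,-1).$$
On the diagonal $\Gamma[\varphi]=\frac1{12}(\partial_1\varphi+\partial_2\varphi)^2$. When $c_+\ne c_-$, the absolutely continuous part alone does not satisfy (F). Its jump is absorbed by the mass on the diagonal.

2) {\it The uniform law on $(0,1)$ satisfies only} (H2), by the corollary. Case ii) of theorem 4 d) in [3] asserts (H1) to (H4) for densities proportional to $h1_O$, with $O$ open, $h\in H^1\cap L^\infty(O)$ and $h>0$. As printed it includes this law, so it needs a further condition. Indeed, if $\varphi(y)=y$ near $[0,1]$, then $J_n(\varphi,\varphi)\to\frac1{12}$, whereas the formula given there yields $\widetilde A[\varphi]=0$. By the corollary, the exact condition is $1_O\sqrt h\in H^1(\R^d)$.

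3) {\it The density $f(y)=(1-|y|)^+$ satisfies only} (H1). For $g\in\mathcal C_b^1$,
$$T_n(g)=\tfrac12\int(\theta(ny)^2-\tfrac1{12})(gf)'\,dy\to0,$$
so (H1) follows from (\ref{taylor}). The other three hypotheses fail because $\int_0^1f'^2/f=\infty$.\\

\noindent{\bf Remarks.} 1) By examples 2 and 3, neither (H1) nor (H2) alone implies any other of the four hypotheses. With theorem 3 b), this settles all implications between them. We do not characterize the laws which satisfy (H1) alone, and we prove the equivalence of (H3) and (H4) only for the graduation of this part.

2) Closability remains as a condition in theorem 3 a). For $\mu=f\,dy$ it is the classical closability problem for $\int|\nabla\varphi|^2f\,dy$, to which we add nothing.\\

\noindent{\bf Historical comment.}

The history of the arbitrary functions principle, from von Kries and Poincar\'e to Hopf, is told in [3]. The four operators were introduced by Bouleau in [2]. His theorem 4 in [3] is the closest earlier result that we know. It contains the sufficiency part of point ii) of the corollary, and the formulas of theorem 3 b) when $\gamma=\frac1{12}\mathrm{Id}$.

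The limit law of the error for vectors lying in a subspace has been studied in quantization theory, by Jimenez, Wang and Wang [9] and, for general lattices, by Borodachov and Wang [1]. There the law is given and the error is computed. Here the subspaces, and the law on them, are derived from closability.

The integration by parts in (\ref{T}) is a variant of the Euler--Maclaurin argument behind Sheppard's corrections. In dimension one, Plaue and Gutzeit [11] recently showed that the residual of second order in these corrections is carried by the jumps of the density, when its derivative has no singular continuous part. The term $R$ above is an effect of the same kind.

The idea of lemma 2 a), that a non degenerate square field forces Fourier decay, goes back to Malicet and Poly [10]. Di Marino, Lu\v ci\'c and Pasqualetto [7] deduced from [6] that closability of the full gradient forces absolute continuity. The energy image density conjecture of Bouleau and Hirsch [4] was then proved, also with the help of [6], by Eriksson-Bique and Murugan [8]. Theorem 2 d) can be derived from their result once a) is known, and we included a direct proof for completeness.

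\begin{list}{}
{\setlength{\itemsep}{0.1cm}\setlength{\leftmargin}{0.5cm}\setlength{\parsep}{0cm}\setlength{\itemindent}{-0.5cm}}
\item\begin{center}{\small REFERENCES}\end{center}

\item {[1]} {\sc Borodachov S., Wang Y.} ``Lattice quantization error for redundant representations'' {\it Appl. Comput. Harmon. Anal.} 27, (2009), 334-341.

\item {[2]} {\sc Bouleau N.} ``When and how an error yields a Dirichlet form'' {\it J. Funct. Anal.} 240, (2006), 445-494.

\item {[3]} {\sc Bouleau N.} ``On error operators related to the arbitrary functions principle'' arXiv:1301.6385.

\item {[4]} {\sc Bouleau N., Hirsch F.} {\it Dirichlet Forms and Analysis on Wiener Space}, De Gruyter, 1991.

\item {[5]} {\sc Davenport H.} ``On some infinite series involving arithmetical functions (II)'' {\it Quart. J. Math. Oxford} 8, (1937), 313-320.

\item {[6]} {\sc De Philippis G., Rindler F.} ``On the structure of $\mathcal A$-free measures and applications'' {\it Ann. of Math.} 184, (2016), 1017-1039.

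\item {[7]} {\sc Di Marino S., Lu\v ci\'c D., Pasqualetto E.} ``A short proof of the infinitesimal Hilbertianity of the weighted Euclidean space'' arXiv:2005.02924.

\item {[8]} {\sc Eriksson-Bique S., Murugan M.} ``On the energy image density conjecture of Bouleau and Hirsch'' arXiv:2510.13659.

\item {[9]} {\sc Jimenez D., Wang L., Wang Y.} ``White noise hypothesis for uniform quantization errors'' {\it SIAM J. Math. Anal.} 38, (2007), 2042-2056.

\item {[10]} {\sc Malicet D., Poly G.} ``Properties of convergence in Dirichlet structures'' {\it J. Funct. Anal.} 264, (2013), 2077-2096.

\item {[11]} {\sc Plaue M., Gutzeit M.} ``Some explicit non-asymptotic error bounds for Sheppard's corrections to the mean and variance'' arXiv:2612.12961.
\end{list}

\end{document}
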